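\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Om}{\Omega}
\def\cp{\mathrm{cap}\,}

\begin{document}
\title{A short proof of some isoperimetric inequalities\\ for the Newtonian capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A short proof is given of van den Berg's upper bounds for the Newtonian capacity of a compact set $K\subset\R^d$, $d\ge3$. The sharp bound $\cp(K)\le(d-2)M(K)$, where $K$ is convex and $M(K)$ is its total mean curvature, is obtained without the Aleksandrov-Fenchel inequalities and without geometric flows. The test function is the probability that a random two-dimensional plane through a given point meets $K$, and its energy is estimated by Cauchy-Schwarz and Plancherel. The bounds involving parallel sets are read off from the coarea formula, with no regularity theory for the distance function. The quantitative bound involving the Fraenkel asymmetry is recovered with a better constant.
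\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 31B15, 49Q10, 52A22, 52A40.\\
\textbf{Keywords}: Newtonian capacity, mean curvature, perimeter, orthogonal projections.

\section{Introduction \label{sec1}}

This note concerns upper bounds for the Newtonian capacity of a non-empty compact set $K\subset\R^d$, where $d\ge3$ throughout. As in \cite{LL,vdB},
\begin{equation}\label{e1}
\cp(K)=\inf\Big\{\int_{\R^d}|Du|^2:\ u\in D^1(\R^d)\cap C^0(\R^d),\ u\ge{\bf 1}_K\Big\}.
\end{equation}
A locally integrable function $u$ belongs to $D^1(\R^d)$ if $Du\in L^2(\R^d)$ and each set $\{|u|>\delta\}$, $\delta>0$, has finite measure.

We write $|A|$ for Lebesgue measure, $P(A)$ for perimeter, and $\omega_n$ for the measure of the unit ball of $\R^n$. Thus $d\omega_d=2\pi\omega_{d-2}$. Let $d_K$ be the distance to $K$, and let $K_t=\{d_K\le t\}$. The compact set $\tilde K$ is the union of $K$ and the bounded components of its complement, and $\tilde K_t$ means $(\tilde K)_t$. If $\partial K$ is $C^2$, with principal curvatures $\kappa_1,\dots,\kappa_{d-1}$, then
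\begin{equation*}
M(K)=\int_{\partial K}\frac{\kappa_1+\dots+\kappa_{d-1}}{d-1}\,d\mathcal H^{d-1}.
\end{equation*}
Finally, $\G$ is the set of linear subspaces $E\subset\R^d$ of dimension $d-2$, equipped with its rotation invariant probability measure $\nu$. The orthogonal projection onto $E$ is denoted by $\pi_E$, and Lebesgue measure on $E$ by $|\cdot|_{d-2}$.

Our purpose is to give a simple proof of the following theorem of van den Berg \cite[Theorem 1]{vdB}.

\begin{theorem}\label{the1}
Every non-empty compact set $K\subset\R^d$, $d\ge3$, has the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $\int_0^\infty P(\tilde K_t)^{-1}dt$ is finite, then
\begin{equation}\label{e2}
\cp(K)\le\Big(\int_0^\infty P(\tilde K_t)^{-1}dt\Big)^{-1}.
\end{equation}
\item[\textup{(ii)}] If $\int_s^\infty P(\tilde K_t)^{-1}dt\to\infty$ as $s\downarrow0$, then $\cp(K)=0$.
\item[\textup{(iii)}] $\cp(K)\le a^{-2}|K_a|$ for every $a>0$.
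\item[\textup{(iv)}] If $K$ is convex with $C^2$ boundary, then
\begin{equation}\label{e3}
\cp(K)\le(d-2)M(K).
\end{equation}
\end{enumerate}
Closed balls give equality in \eqref{e2} and \eqref{e3}.
\end{theorem}

Parts (i)--(iii) come from test functions which depend only on $d_K$. This idea is classical: see \cite{PSZ}, \cite[Section 2.2]{Maz} and \cite[Theorem 11]{CFG}. In \cite{vdB} the optimal function of $d_K$ is shown to be admissible with the help of results on the critical values of $d_K$. We truncate it, and then there is nothing to check.

The substantial part is (iv). For $d=3$ it is due to Szeg\H{o}, see \cite{PSZ}. The proofs known to us in general dimension rest on one of two deep results. In \cite{FS,X} the test function is built from the inverse mean curvature flow. In \cite{vdB,vdBG} one uses \eqref{e2} and bounds $P(K_t)$ by the Aleksandrov-Fenchel inequalities. Quoting the concavity of $P(K_t)^{1/(d-1)}$ shortens the second argument, but that concavity is again derived from the Aleksandrov-Fenchel inequalities.

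We use a different test function, namely the probability that a random two-dimensional plane through $x$ meets $K$. It shows that for every compact $K$, convex or not,
\begin{equation}\label{e4}
\cp(K)\le2\pi(d-2)\int_\G|\pi_EK|_{d-2}\,\nu(dE).
\end{equation}
For convex $K$ with $C^2$ boundary the right-hand side \emph{equals} $(d-2)M(K)$, by Kubota's formula. So no inequality from convex geometry is needed.

We do not claim \eqref{e4} as new. It belongs to Mattila's family of inequalities between Riesz capacities and projections, see \cite[Theorem 3.2]{M1} and \cite[Chapter 9]{M2}. These are proved by projecting measures of finite energy, a method which goes back to Kaufman \cite{Ka}. Luo and Shi \cite{LS} recently used the case of hyperplane projections to compare the perimeter with the capacity for the kernel $|x-y|^{1-d}$. Our derivation of \eqref{e4} is dual to Mattila's. It works directly with \eqref{e1}, and uses neither his theorem nor any potential theory. We have not found this test function, or this route to \eqref{e3}, in the literature.

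The two further results of \cite{vdB} on Newtonian capacity stated below follow quickly. For $|K|>0$ let $\mathcal A(K)\le2$ be the Fraenkel asymmetry, that is, the infimum of $|K\Delta B|/|K|$ over balls $B$ with $|B|=|K|$. Let $c_d>0$ be any constant for which the quantitative isoperimetric inequality \cite{FMP}
\begin{equation}\label{e5}
\frac{P(K)}{d\omega_d^{1/d}|K|^{(d-1)/d}}\ge1+c_d\mathcal A^2(K)
\end{equation}
holds for all compact, convex $K$ of positive measure.

\begin{theorem}\label{the2}
For every compact, convex $K\subset\R^d$, $d\ge3$, of positive measure,
\begin{equation}\label{e6}
1-\frac{d\,\cp(K)|K|}{(d-2)P(K)^2}\ge\frac{\Gamma(d+1)\Gamma(d-1)}{\Gamma(2d-2)}\cdot\frac{c_d}{1+4dc_d}\,\mathcal A^2(K).
\end{equation}
\end{theorem}

In \cite[Theorem 2]{vdB} this is proved with the larger denominator $\Gamma(2d-2)+\Gamma(d)\Gamma(d-1)$. (The constant displayed there carries an extra factor $\mathcal A^2(K)$. This is evidently a misprint, as it is absent from the proof.) To get the explicit constant in \eqref{e6} we use the Aleksandrov-Fenchel inequalities once, as does \cite{vdB}. They are not needed if one is content with some positive constant depending on $d$.

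Let $T(\Om)=\int_\Om v$ be the torsional rigidity of $\Om$, where $v\in H^1_0(\Om)$ solves $-\Delta v=1$. The last result is \cite[Theorem 3]{vdB}.

\begin{theorem}\label{the3}
Let $d\ge3$ and $0\le\alpha\le\frac2d$. Among non-empty, open, bounded, convex sets $\Om\subset\R^d$, balls maximise
\begin{equation*}
G_\alpha(\Om)=\frac{T(\Om)\cp(\overline\Om)}{|\Om|^\alpha P(\Om)^{d(2-\alpha)/(d-1)}}.
\end{equation*}
\end{theorem}

The three theorems are proved in Section \ref{sec2}. In Section \ref{sec3} we explain why the new test function gives the sharp constant, and we remove the Aleksandrov-Fenchel inequalities from the proof of Theorem \ref{the2} at the cost of its explicit constant.

\section{Proofs of Theorems \ref{the1}, \ref{the2} and \ref{the3} \label{sec2}}

\noindent{\it Proof of Theorem \ref{the1}.}
Call $u$ a \emph{trial function} if it is non-negative and Lipschitz, equals $1$ on $K$, and tends to $0$ at infinity. By \eqref{e1}, $\cp(K)\le\int_{\R^d}|Du|^2$ for every trial function. Step (a) proves (i)--(iii). Steps (b) and (c), which are independent of (a), prove \eqref{e4}. Step (d) deduces (iv).

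\smallskip

\noindent(a) Since $|Dd_K|=1$ almost everywhere outside $K$, the coarea formula \cite[Section 5.5]{EG} applied to $(r-d_K)_+$ gives $|\{0<d_K<r\}|=\int_0^rP(K_t)\,dt$ for all $r>0$. Equivalently, for measurable $h\ge0$,
\begin{equation}\label{e7}
\int_{\R^d\setminus K}h(d_K)=\int_0^\infty h(t)P(K_t)\,dt.
\end{equation}
In particular $P(K_t)$ is finite for almost every $t$, and the preimage under $d_K$ of a null subset of $(0,\infty)$ is null.

Let $w\ge0$ be bounded and measurable, with $0<\int_0^\infty w<\infty$. Then
\begin{equation*}
u(x)=\int_{d_K(x)}^\infty w\,\Big/\int_0^\infty w
\end{equation*}
is a trial function. Its gradient vanishes almost everywhere on $K$, and by the chain rule $|Du|=w(d_K)/\int_0^\infty w$ almost everywhere outside $K$. Hence, by \eqref{e7},
\begin{equation}\label{e8}
\cp(K)\Big(\int_0^\infty w\Big)^2\le\int_0^\infty w(t)^2P(K_t)\,dt.
\end{equation}
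The choice $w={\bf 1}_{(0,a)}$ gives (iii). For $n\in\N$ the choice $w(t)={\bf 1}_{(0,n)}(t)/(P(K_t)+\frac1n)$ satisfies $w(t)^2P(K_t)\le w(t)$, so that
\begin{equation*}
\cp(K)\int_0^n\frac{dt}{P(K_t)+\frac1n}\le1.
\end{equation*}
Apply this to $\tilde K$, use $\cp(K)\le\cp(\tilde K)$, and let $n\to\infty$. Monotone convergence gives both (i) and (ii).

\smallskip

\noindent(b) Fix $\varepsilon>0$, and put
\begin{equation}\label{e9}
g_E(y)=\Big(1-\frac{\textup{dist}(y,\pi_EK)}{\varepsilon}\Big)_+\quad(y\in E),\qquad
u(x)=\int_\G g_E(\pi_Ex)\,\nu(dE)\quad(x\in\R^d).
\end{equation}
Each function $x\mapsto g_E(\pi_Ex)$ is non-negative, $\varepsilon^{-1}$-Lipschitz, and equal to $1$ on $K$. So the same is true of $u$. Let $L=\varepsilon+\max_{x\in K}|x|$, and let $e$ be a unit vector. Since $g_E(y)=0$ for $|y|>L$, rotation invariance gives
\begin{equation*}
u(x)\le\nu\{E:|\pi_Ee|\le L/|x|\}\longrightarrow\nu\{E:\pi_Ee=0\}=0,\qquad|x|\to\infty.
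\end{equation*}
Thus $u$ is a trial function.

\smallskip

\noindent(c) To estimate $Du$ we need the following identity for Borel functions $f\ge0$ on $\R^d$:
\begin{equation}\label{e10}
\int_\G\int_Ef(\xi)\,d\xi\,\nu(dE)=\frac{d-2}{2\pi}\int_{\R^d}\frac{f(\xi)}{|\xi|^2}\,d\xi.
\end{equation}
It holds because each side integrates $f$ against a rotation invariant measure which gives mass $\omega_{d-2}r^{d-2}$ to the ball $\{|\xi|\le r\}$, for every $r\ge0$.

Let $X\in C_c^\infty(\R^d;\R^d)$, let $\psi=\textup{div}\,X$, and let $\psi_E(y)=\int_{E^\perp}\psi(y+z)\,dz$ for $y\in E$. With $\hat\psi(\xi)=\int e^{-2\pi ix\cdot\xi}\psi(x)\,dx$ we have $|\hat\psi(\xi)|\le2\pi|\xi||\hat X(\xi)|$. By Fubini's theorem the Fourier transform of $\psi_E$ in $E$ is the restriction of $\hat\psi$ to $E$. Plancherel's theorem in $E$, identity \eqref{e10}, and Plancherel's theorem in $\R^d$ now give
\begin{equation}\label{e11}
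\int_\G\int_E\psi_E^2\,\nu(dE)=\frac{d-2}{2\pi}\int_{\R^d}\frac{|\hat\psi(\xi)|^2}{|\xi|^2}\,d\xi\le2\pi(d-2)\int_{\R^d}|X|^2.
\end{equation}
On the other hand, by \eqref{e9} and Fubini's theorem,
\begin{equation*}
-\int_{\R^d}Du\cdot X=\int_{\R^d}u\psi=\int_\G\int_Eg_E\psi_E\,\nu(dE).
\end{equation*}
Apply Cauchy-Schwarz and \eqref{e11} to the right-hand side, and take the supremum over all $X$ with $\int_{\R^d}|X|^2\le1$. The result is
\begin{equation*}
\cp(K)\le\int_{\R^d}|Du|^2\le2\pi(d-2)\int_\G\int_Eg_E^2\,\nu(dE).
\end{equation*}
As $\varepsilon\downarrow0$, $g_E$ decreases to the indicator function of the compact set $\pi_EK$. So \eqref{e4} follows by dominated convergence.

\smallskip

\noindent(d) For convex $K$ with $C^2$ boundary, \eqref{e3} follows from \eqref{e4} and Kubota's formula \cite[Section 5.3]{RS},
\begin{equation}\label{e12}
M(K)=2\pi\int_\G|\pi_EK|_{d-2}\,\nu(dE).
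\end{equation}
We recall how \eqref{e12} is obtained from Cauchy's formula. The latter states that the perimeter of a convex body in $\R^n$ is $n\omega_n/\omega_{n-1}$ times the mean measure of its projections onto hyperplanes $F$. For $K_t$ it reads
\begin{equation*}
\int_{\partial K}\prod_{i=1}^{d-1}(1+t\kappa_i)\,d\mathcal H^{d-1}=P(K_t)=\frac{d\omega_d}{\omega_{d-1}}\,\underset{F}{\textup{mean}}\ |\pi_FK_t|_{d-1}.
\end{equation*}
The set $\pi_FK_t$ is the $t$-neighbourhood of $\pi_FK$ in $F$. By Steiner's formula its measure is a polynomial in $t$ whose linear coefficient is the perimeter of $\pi_FK$ in $F$. Compare the coefficients of $t$, and use Cauchy's formula again in $F$. This gives
\begin{equation*}
(d-1)M(K)=\frac{d\omega_d}{\omega_{d-1}}\cdot\frac{(d-1)\omega_{d-1}}{\omega_{d-2}}\int_\G|\pi_EK|_{d-2}\,\nu(dE),
\end{equation*}
which is \eqref{e12}.

Finally, a closed ball $K$ of radius $R$ has $\cp(K)=(d-2)d\omega_dR^{d-2}$, $P(\tilde K_t)=d\omega_d(R+t)^{d-1}$ and $M(K)=d\omega_dR^{d-2}$. Hence equality holds in \eqref{e2} and \eqref{e3}.
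\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the2}.}
Let $W_n$ be the quermassintegrals of $K$, defined by Steiner's formula $|K_t|=\sum_{n=0}^d\binom dnW_nt^n$. Then $W_0=|K|$, $W_1=P(K)/d$ and $W_d=\omega_d$. Both sides of \eqref{e6} are scaling invariant, so we may assume that $P(K)=d|K|$, that is, $W_1=W_0$. Since $P(K_t)$ is the derivative of $|K_t|$,
\begin{equation*}
Q(t):=(1+t)^{d-1}-\frac{P(K_t)}{P(K)}=\sum_{n=1}^d\binom{d-1}{n-1}\Big(1-\frac{W_n}{W_0}\Big)t^{n-1}.
\end{equation*}
The choice $w(t)=(1+t)^{1-d}$ in \eqref{e8} gives
\begin{equation}\label{e13}
1-\frac{d\,\cp(K)|K|}{(d-2)P(K)^2}=1-\frac{\cp(K)}{(d-2)P(K)}\ge(d-2)\int_0^\infty\frac{Q(t)}{(1+t)^{2d-2}}\,dt.
\end{equation}
In our normalisation \eqref{e5} says that $|K|/\omega_d\ge(1+c_d\mathcal A^2(K))^d\ge1+dc_d\mathcal A^2(K)$. As $\mathcal A(K)\le2$, the coefficient $q$ of $t^{d-1}$ in $Q$ satisfies
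\begin{equation}\label{e14}
q=1-\frac{\omega_d}{|K|}\ge\frac{dc_d}{1+4dc_d}\,\mathcal A^2(K).
\end{equation}
The Aleksandrov-Fenchel inequalities $W_0^{n-1}W_n\le W_1^n$ \cite[(7.66)]{RS} show that no coefficient of $Q$ is negative. Hence $Q(t)\ge qt^{d-1}$, and the right-hand side of \eqref{e13} is at least
\begin{equation*}
(d-2)q\int_0^\infty\frac{t^{d-1}}{(1+t)^{2d-2}}\,dt=\frac{\Gamma(d)\Gamma(d-1)}{\Gamma(2d-2)}\,q.
\end{equation*}
Together with \eqref{e14} this proves \eqref{e6}.
\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the3}.}
As in \cite{vdB}, we factorise
\begin{equation*}
G_\alpha(\Om)=\frac{\cp(\overline\Om)|\Om|}{P(\Om)^2}\cdot\frac{T(\Om)}{|\Om|^{(d+2)/d}}\cdot\Big(\frac{|\Om|^{1/d}}{P(\Om)^{1/(d-1)}}\Big)^{2-\alpha d}.
\end{equation*}
By Theorem \ref{the2} the first factor is at most $(d-2)/d$, which is its value for a ball. Balls maximise the second factor by de Saint-Venant's inequality \cite{Ta}, and the third by the isoperimetric inequality.
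\hspace*{\fill}$\square$

\section{Examples and Optimality \label{sec3}}

The example of a ball shows why nothing is lost in steps (b) and (c). As $\varepsilon\downarrow0$ the function $u$ in \eqref{e9} decreases to
\begin{equation*}
u_0(x)=\nu\{E:(x+E^\perp)\cap K\ne\emptyset\}.
\end{equation*}
For a unit vector $e$ the random variable $|\pi_Ee|^2$ has the beta distribution with parameters $\frac{d-2}2$ and $1$. So $\nu\{|\pi_Ee|\le s\}=s^{d-2}$ for $0\le s\le1$. If $K=\{|x|\le R\}$, then
\begin{equation*}
u_0(x)=\nu\{E:|\pi_Ex|\le R\}=\min\{1,(R/|x|)^{d-2}\}.
\end{equation*}
This is exactly the capacitary potential of $K$.

\smallskip

We close by showing that the Brunn-Minkowski inequality suffices for Theorem \ref{the2}, apart from the value of the constant. Keep the normalisation $P(K)=d|K|$, and let $\rho(t)=(|K_t|/|K|)^{1/d}$. This function is increasing, it is concave by the Brunn-Minkowski inequality \cite[Section 7.1]{RS}, and $\rho(0)=\rho'(0)=1$. Therefore
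\begin{equation*}
\frac{P(K_t)}{P(K)}=\rho(t)^{d-1}\rho'(t)\le(1+t)^{d-1},
\end{equation*}
that is, $Q\ge0$ on $[0,\infty)$. By \eqref{e13} this already gives $\cp(K)\le\frac{d-2}dP(K)^2/|K|$, which is all that Theorem \ref{the3} requires. Moreover
\begin{equation*}
p\mapsto(d-2)\int_0^\infty|p(t)|(1+t)^{2-2d}\,dt
\end{equation*}
is a norm on the finite-dimensional space of polynomials of degree at most $d-1$. It is thus at least $b_d$ times the modulus of the coefficient of $t^{d-1}$, for some $b_d>0$. Taking $p=Q$ and using \eqref{e13} and \eqref{e14}, we obtain \eqref{e6} with $db_d$ in place of $\Gamma(d+1)\Gamma(d-1)/\Gamma(2d-2)$.

\end{document}
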